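\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mU}{\mathscr{U}}
\newcommand{\mB}{\mathscr{B}}
\newcommand{\mP}{\mathscr{P}}
\newcommand{\mN}{\mathscr{N}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\bH}{{\bf H}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[Majorants with prescribed values]{Extremal Selberg majorants with prescribed values at non-real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

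\begin{abstract}
Let $\alpha_1,\dots,\alpha_N$ be points of the upper half-plane and let $I$ be a finite union of intervals. We determine the least integral of a bandlimited majorant of $\chi_I$ that takes prescribed values at these points. It is the maximum of an explicit function of one polynomial of bounded degree, and the extremal majorants are obtained from a maximizing polynomial by interpolation. For majorants of one interval that vanish at the $\alpha_j$, we find sharp asymptotic formulas for small and for large bandwidth.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\delta>0$ and an interval $I=[a,b]$ of length $L$. Selberg's majorant \cite{Sel,V} is an integrable function $C(x)$ such that
\begin{enumerate}
\item $C\geq\chi_I$ on $\R$,
\item $\hat C$ is supported in $[-\delta,\delta]$, and
\item $\int_{-\infty}^\infty C(x)\,dx=L+\delta^{-1}$.
\end{enumerate}
If $\delta L$ is an integer, no function satisfying (1) and (2) has a smaller integral. For other lengths the best majorant was announced by Logan \cite{Logan}. Proofs were given by Donoho and Logan \cite{DL} for $\delta L<1$ and by Littmann \cite{Lit} in the remaining cases.

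An integrable function satisfying (2) extends to an entire function. With a view to removing zeros off the critical line from explicit formulas, Bombieri asked for a version of $C(z)$ that vanishes at a given point of the upper half-plane $\mU$. Kelly \cite{Kelly} took up this question. For $\balpha=(\alpha_1,\dots,\alpha_N)\in\mU^N$, let $\rho(\balpha,I,\delta)$ be the infimum of $\int(G-\chi_I)$ over the functions $G$ that satisfy (1) and (2) and vanish at each $\alpha_j$. Kelly's bounds are
\begin{equation}\label{kellyRho}
\delta^{-2}\ll\rho(\balpha,I,\delta)\ll\delta^{-2N-1}\quad(\delta\to0),\qquad
\rho(\balpha,I,\delta)\asymp\delta^{-1}\quad(\delta\to\infty).
\end{equation}
The upper bounds come from his main theorem, which solves an auxiliary problem with one point and no interval. It states that the least integral of a non-negative function $F$ satisfying (2) and $F(\alpha)=\beta$ is
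\begin{equation}\label{kellyKappa}
\kappa(\alpha,\beta,\delta)=2\,\frac{|\beta|K(\alpha,\alpha)-\delta\re\beta}{K(\alpha,\alpha)^2-\delta^2},
\qquad\text{where }K(\omega,z)=\frac{\sin\pi\delta(z-\ol\omega)}{\pi(z-\ol\omega)}.
\end{equation}
He left open the determination of the extremal majorant of $\chi_I$, and he asked for extremal majorants with several vanishing conditions.

The exact results with a vanishing condition that we know of all concern a single point. Vaaler treated the Kronecker delta function in unpublished work reported in \cite{Kelly}. Littmann and Spanier \cite{LS} treated $\chi_{[0,\infty)}$ with $\alpha$ on the imaginary axis. Spanier's thesis \cite{Sp}, of which we have seen only the abstract, treats one-point vanishing for a class of functions. Also close to our subject is the work of Carneiro, Chandee, Littmann and Milinovich \cite{CCLM}, who found the extremal majorant of a symmetric interval for symmetric de Branges weights, with no conditions at non-real points.

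We consider the following problem, which contains both of Kelly's.

\begin{problem}
Let $\delta>0$, let $\alpha_1,\dots,\alpha_N\in\mU$ be distinct, and let $\beta_1,\dots,\beta_N\in\C$. Let $I\subset\R$ be a finite union of compact intervals, where points and the empty set are allowed. Find
\[
M=M(\balpha,\bbeta,I,\delta)=\inf\int_{-\infty}^\infty G(x)\,dx,
\]
and the functions attaining it, among the integrable functions $G$ such that
\begin{enumerate}[(i)]
\item $G(x)\geq\chi_I(x)$ for all real $x$,
\item $G$ is continuous and $\hat G$ is supported in $[-\delta,\delta]$, and
\item $G(\alpha_j)=\beta_j$ for $j=1,\dots,N$.
\end{enumerate}
\end{problem}

We call such functions \emph{admissible}. We assume $N\ge1$ and exclude the trivial case $I=\emptyset$, $\bbeta=0$. Thus $\kappa$ is the case $N=1$, $I=\emptyset$, and $\rho=M(\balpha,0,I,\delta)-L$.

To state the solution, write $\tau=\pi\delta$, $F^*(z)=\ol{F(\ol z)}$ and $P(z)=\prod_j(z-\alpha_j)$. Apply the Schur--Nevanlinna algorithm to $\Theta_0(z)=e^{2i\tau z}$:
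\begin{equation}\label{schur}
\gamma_j=\Theta_{j-1}(\alpha_j),\qquad
\Theta_j(z)=\frac{z-\ol{\alpha_j}}{z-\alpha_j}\cdot\frac{\Theta_{j-1}(z)-\gamma_j}{1-\ol{\gamma_j}\,\Theta_{j-1}(z)}\qquad(1\le j\le N).
\end{equation}
Given a non-zero polynomial $q$, run it backwards:
\begin{equation}\label{back}
Q_N=q,\qquad Q_{j-1}=(z-\alpha_j)Q_j+\gamma_j(z-\ol{\alpha_j})Q_j^*,\qquad Q=Q_0.
\end{equation}
Then put
\begin{equation}\label{defS}
S(z)=\frac{e^{i\tau z}Q^*(z)-e^{-i\tau z}Q(z)}{2i},\qquad
w(\zeta)=\frac{\pi e^{i\tau\zeta}Q^*(\zeta)}{S'(\zeta)}.
\end{equation}
Let $\mP$ be the set of polynomials with no zeros in $\mU\cup\R$. We will see that for $q\in\mP$ the zeros of $S$ are simple, and that the non-real ones are exactly the $\alpha_j$ and $\ol{\alpha_j}$. So we may form the finite sum
\[
\Lambda(q)=\sum_{x\in I,\ S(x)=0}w(x)+2\re\sum_{j=1}^N\beta_j\,w(\alpha_j).
\]
Finally, let $D$ be the product of $z-x$ over the zeros $x$ of $S$ in $\partial I$, and set
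\begin{equation}\label{defW}
W=\frac{S^2}{PP^*D},\qquad
R=R_0+\sum_{j=1}^N\left\{\frac{\beta_j}{W'(\alpha_j)(z-\alpha_j)}+\frac{\ol{\beta_j}}{W'(\ol{\alpha_j})(z-\ol{\alpha_j})}\right\},
\end{equation}
where $R_0$ is the sum of the principal parts of $1/W$ at its poles in $I$. Here is our main result.

\begin{theorem}\label{mainTheorem}
Let $n_I$ be the number of boundary points of $I$.
\begin{enumerate}[(i)]
\item The infimum $M$ is attained, and
\[
M=\max\{\Lambda(q):q\in\mP,\ \deg q\le N+n_I-1\}.
\]
\item If $q$ attains this maximum, then every extremal function has the form $W(R+p)$, where $p$ is a polynomial of degree at most $\deg D-2\deg q-2$, and $p=0$ if this number is negative.
\item If $I$ is empty, or a point, or an interval $[a,b]$ with $\Theta_N(a)\ne\Theta_N(b)$, then the extremal function is unique and equals $WR$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $N=1$ and $I=\emptyset$ the polynomial $q$ is constant, and the maximum is \eqref{kellyKappa}; see Section \ref{remarksSection}. In general (i) is a maximum over $2(N+n_I)-1$ real parameters, and we do not claim a closed form for it.
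\end{remark}

The next two theorems replace \eqref{kellyRho} by asymptotic formulas.

\begin{theorem}\label{smallTheorem}
Let $I=[a,b]$. As $\delta\to0$,
\begin{equation}\label{smallAsymptotic}
\rho(\balpha,I,\delta)=\frac{(2N-1)!!\,(2N+1)!!}{\pi^{2N}\min_{x\in I}|P(x)|^2}\;\delta^{-2N-1}\big(1+O_{\balpha,I}(\delta^2)\big).
\end{equation}
Moreover, there is an absolute constant $c>0$ with the following property. If $N=1$, $\delta\max_{x\in I}|x-\alpha|\le c$, and $x_0$ is the point of $I$ nearest to $\alpha$, then
\begin{equation}\label{smallExact}
\rho(\alpha,I,\delta)=\left(\delta-\frac{|K(\alpha,x_0)|^2}{K(\alpha,\alpha)}\right)^{-1}-L.
\end{equation}
\end{theorem}

For large $\delta$ we identify an extremal function for every $N$. Let $a<b$. Choose square roots $\sigma_a,\sigma_b$ of the unimodular numbers $\Theta_N(a),\Theta_N(b)$ with $0\le\arg(\sigma_a/\sigma_b)<\pi$, and put
\[
q_t(z)=t\sigma_a(b-z)+\sigma_b(z-a).
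\]
Let $\vartheta_j\in(0,\pi)$ be the angle that $I$ subtends at $\alpha_j$.

\begin{theorem}\label{largeTheorem}
Let $I=[a,b]$ with $a<b$, and let $\bbeta=0$. For all sufficiently large $\delta$ there is a real number $t=1+O(\delta^{-1})$ such that, for $q=q_t$, the residues of $R$ have sum zero. For this $t$ the function $WR$ is extremal. Moreover,
\begin{multline*}
\rho(\balpha,I,\delta)=\frac1\delta+\frac{1}{2\pi\delta^2}\sum_{j=1}^N\left(\frac{\im\alpha_j}{|\alpha_j-a|^2}+\frac{\im\alpha_j}{|\alpha_j-b|^2}\right)\\
-\frac{\big|\sin(\pi\delta L-\vartheta_1-\dots-\vartheta_N)\big|}{\pi L\delta^2}+O(\delta^{-3}).
\end{multline*}
The threshold for $\delta$ and the implied constants depend only on $\balpha$ and $I$.
\end{theorem}

Several of the ideas we use come from earlier work. Pairing a positive quadrature formula with Hermite interpolation is the method of Chebyshev, Markov and Stieltjes \cite{KN}. Factoring a non-negative function in order to use reproducing kernels is the method of \cite{HV,Kelly}, and dividing out the prescribed zeros is the starting point of \cite{LS}. A linear factor that makes both endpoints of an interval into nodes, as $q_t$ does, appears in \cite{Lit,CCLM}. Our contributions are the description of the relevant quadrature formulas with non-real nodes, the proof that one of them with $\deg q\le N+n_I-1$ is always sharp, and the analysis of the two limiting ranges.

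\subsection{Organization of paper}
Section \ref{backgroundSection} lists the standard facts we need. Section \ref{quadratureSection} constructs the quadrature formulas. Theorems \ref{mainTheorem}, \ref{smallTheorem} and \ref{largeTheorem} are proved in Sections \ref{mainSection}, \ref{smallSection} and \ref{largeSection}. In the last section we recover \eqref{kellyKappa} and compare the two ranges of $\delta$.

\section{Background}\label{backgroundSection}

We write $z=x+iy$ and $\hat F(\xi)=\int F(x)e^{-2\pi ix\xi}dx$. A meromorphic function is \emph{real} if $F=F^*$. Let $\mB$ be the space of entire functions of exponential type at most $2\tau$ that are integrable on $\R$. By the Paley--Wiener theorem these are the continuous integrable functions with $\hat F$ supported in $[-\delta,\delta]$. Fourier inversion gives
\begin{equation}\label{growth}
|F(z)|\le2\delta\|F\|_1e^{2\tau|y|}\qquad(F\in\mB).
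\end{equation}
In particular, the value of $F$ or of any derivative at a fixed point is continuous in the $L^1$ norm.

Let $\bH$ be the Hilbert space of entire functions of type at most $\tau$ that are square integrable on $\R$. Its reproducing kernel is the function $K$ in \eqref{kellyKappa}. Kernels at distinct points are linearly independent, so an element of $\bH$ can be given arbitrary values at finitely many points. If $U,V\in\bH$, then $UV^*\in\mB$. The next two results can be found in \cite[Chapters 6 and 7]{B}.

\begin{lemma}[Fej\'er--Riesz--Akhiezer]\label{factorLemma}
If $F\in\mB$ is non-negative on $\R$, then $F=UU^*$ for some $U\in\bH$.
\end{lemma}

\begin{lemma}[Plancherel--P\'olya]\label{ppLemma}
If the points of $X\subset\R$ have mutual distances bounded below, then $\sum_{x\in X}|F(x)|\ll_{X,\delta}\|F\|_1$ for $F\in\mB$.
\end{lemma}

In this paper we call $f$ \emph{inner} if it is analytic on $\mU\cup\R$, with $|f|<1$ in $\mU$ and $|f|=1$ on $\R$. By Hopf's lemma applied to $\log|f|$, an inner function satisfies
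\begin{equation}\label{hopf}
f'(x)/(if(x))>0\qquad(x\in\R).
\end{equation}
The function $\Theta_0$ is inner and is not rational. By induction and the Schwarz lemma the same holds for every $\Theta_j$, and $|\gamma_j|<1$.

\section{Quadrature with non-real nodes}\label{quadratureSection}

For the moment let $Q$ be any non-zero polynomial. Define $S$ by \eqref{defS}, and put
\begin{equation}\label{defPhi}
\Phi_Q(z)=\frac{\pi e^{i\tau z}Q^*(z)}{S(z)}=2\pi i+\frac{\pi e^{-i\tau z}Q(z)}{S(z)}.
\end{equation}
This function does not change when $Q$ is multiplied by a real rational function. If $Q$ has leading term $Ae^{-i\theta}z^m$ with $A>0$, then for large $|z|$
\begin{equation}\label{Sasymptotic}
\begin{split}
S(z)&=Az^m\big\{\sin(\tau z+\theta)+O(e^{\tau|y|}/|z|)\big\},\\
S'(z)&=A\tau z^m\big\{\cos(\tau z+\theta)+O(e^{\tau|y|}/|z|)\big\}.
\end{split}
\end{equation}
For large $n$ let $\Gamma_n$ be the boundary of the square $\max(|\tau x+\theta|,|\tau y|)\le(n+\frac14)\pi$. On $\Gamma_n$ both $|\sin(\tau z+\theta)|$ and $|\cos(\tau z+\theta)|$ are $\asymp e^{\tau|y|}$. Hence
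\begin{equation}\label{count}
|S(z)|\asymp|z|^me^{\tau|y|}\text{ on }\Gamma_n,\qquad S\text{ has }2n+1+m\text{ zeros inside }\Gamma_n,
\end{equation}
the second statement by Rouch\'e's theorem. In the same way, $S$ has exactly one zero near each large zero of $\sin(\tau z+\theta)$, and it has no other large zeros. These zeros are real, since $S$ is real, and the residues of $\Phi_Q$ at them are bounded.

\begin{lemma}\label{residueLemma}
For every $F\in\mB$ we have $\int_{-\infty}^\infty F(x)\,dx=\sum_{\zeta}\Res_\zeta(F\Phi_Q)$, and the sum converges absolutely.
\end{lemma}

For constant $Q$ this is Poisson summation, and the case $\deg Q=1$ contains the quadrature formula of \cite{Lit}.

\begin{proof}
By Lemma \ref{ppLemma} and \eqref{growth}, the sum converges absolutely and is continuous in the $L^1$ norm. The functions $F((1-\epsilon)z)(\sin\tau\epsilon z)^2/(\tau\epsilon z)^2$ tend to $F$ in $L^1$ as $\epsilon\to0$. So we may assume that $|F(z)|\ll e^{2\tau|y|}/(1+|z|^2)$. By \eqref{defPhi} and \eqref{count}, $\Phi_Q\ll e^{-2\tau|y|}$ on the upper half of $\Gamma_n$, and $\Phi_Q-2\pi i\ll e^{-2\tau|y|}$ on the lower half. Therefore $(2\pi i)^{-1}\oint_{\Gamma_n}F\Phi_Q\,dz$ differs by $O(1/n)$ from the integral of $F$ along the lower half of $\Gamma_n$. The latter equals the integral of $F$ over the real segment inside $\Gamma_n$. Let $n\to\infty$.
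\end{proof}

Now let $Q$ come from $q$ by \eqref{back}. Since $|\gamma_j|<1$, we have $\deg Q=N+\deg q$. Substituting \eqref{schur} into \eqref{back} gives
\begin{equation}\label{step}
\Theta_{j-1}Q_{j-1}^*-Q_{j-1}=(z-\alpha_j)(1-\ol{\gamma_j}\,\Theta_{j-1})(\Theta_jQ_j^*-Q_j).
\end{equation}
Consequently
\begin{equation}\label{Sfactor}
2ie^{i\tau z}S=P\,\Omega\,(\Theta_Nq^*-q),\qquad\Omega=\prod_{j=1}^N(1-\ol{\gamma_j}\,\Theta_{j-1}),
\end{equation}
and $\Omega$ is bounded and zero-free on $\mU\cup\R$. Put $f_j=\Theta_jQ_j^*/Q_j$, so that
\begin{equation}\label{Phif}
\Phi_Q=2\pi i\,f_0/(f_0-1).
\end{equation}

\begin{lemma}\label{realLemma}
Suppose $q$ has no real zeros. Then $Q$ has none, the real zeros of $S$ are the real solutions of $f_N(x)=1$, and at each of them $f_0'(x)$ is a positive multiple of $f_N'(x)$.
\end{lemma}

\begin{proof}
On $\R$ we have $|Q_{j-1}|\ge(1-|\gamma_j|)|x-\alpha_j||Q_j|$. This gives the first claim, and \eqref{Sfactor} gives the second. By \eqref{step}, $f_{j-1}-1=g_j(f_j-1)$, where
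\[
g_j=(z-\alpha_j)(1-\ol{\gamma_j}\,\Theta_{j-1})Q_j/Q_{j-1}.
\]
At a real zero $x$ of $S$ every $f_j$ equals $1$, so $\Theta_{j-1}=Q_{j-1}/Q^*_{j-1}$ there. Since $Q_{j-1}^*-\ol{\gamma_j}Q_{j-1}=(1-|\gamma_j|^2)(z-\ol{\alpha_j})Q_j^*$, we get
\[
g_j(x)=(1-|\gamma_j|^2)\,|x-\alpha_j|^2\,|Q_j(x)/Q_{j-1}(x)|^2>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{directProp}
Let $q\in\mP$. The zeros of $S$ are simple, its non-real zeros are the $\alpha_j$ and $\ol{\alpha_j}$, and $w(x)>0$ at each real zero $x$. For every real $F\in\mB$,
\begin{equation}\label{quadrature}
\int_{-\infty}^\infty F(x)\,dx=\sum_{x\in\R,\ S(x)=0}w(x)F(x)+2\re\sum_{j=1}^Nw(\alpha_j)F(\alpha_j).
\end{equation}
Hence every admissible $G$ satisfies $\int G\ge\Lambda(q)$, with equality if and only if $G=\chi_I$ at all real zeros of $S$.
\end{proposition}

\begin{proof}
The function $f_N=\Theta_Nq^*/q$ is inner. So \eqref{Sfactor} shows that $S$ and $P$ have the same zeros in $\mU$, with the same multiplicities. At a real zero of $S$, \eqref{hopf} and Lemma \ref{realLemma} give $f_0'(x)/i>0$. Thus the zero is simple, and $w(x)=\Res_x\Phi_Q=2\pi i/f_0'(x)>0$. Since $\Phi_Q^*=\Phi_Q-2\pi i$, we have $w(\ol{\alpha_j})=\ol{w(\alpha_j)}$. Now apply Lemma \ref{residueLemma}.
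\end{proof}

We also need the converse.

\begin{proposition}\label{converseProp}
Let $\tilde Q$ be a non-zero polynomial. Suppose that the poles of $\Phi_{\tilde Q}$ are simple, that those in $\mU$ are among the $\alpha_j$, and that the real ones have positive residues. Then $\Phi_{\tilde Q}=\Phi_Q$, where $Q$ comes from some $q\in\mP$ by \eqref{back}.
\end{proposition}

\begin{proof}
Each step of \eqref{back} is invertible on rational functions, with
\[
Q_j=\frac{Q_{j-1}-\gamma_jQ_{j-1}^*}{(1-|\gamma_j|^2)(z-\alpha_j)},
\]
and it commutes with multiplication by real rational functions. Apply the $N$ inverse steps to $\tilde Q$. Write the result as $rq$, where $r$ is a real rational function and $q$ is a polynomial coprime to $q^*$. Then $\tilde Q=rQ$, so $\Phi_{\tilde Q}=\Phi_Q$. Also $q$ has no real zeros. It remains to show that it has none in $\mU$.

We first claim that $\Theta_Nq^*-q$ has no zeros in $\mU$. Suppose $\zeta$ were one. Then $q^*(\zeta)\ne0$ by coprimality, and $Q_j(\zeta)=\Theta_j(\zeta)Q_j^*(\zeta)$ for all $j$ by \eqref{step}. Hence
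\[
Q_{j-1}^*(\zeta)=Q_j^*(\zeta)\big\{\zeta-\ol{\alpha_j}+\ol{\gamma_j}(\zeta-\alpha_j)\Theta_j(\zeta)\big\}.
\]
The last factor is non-zero because $|\zeta-\alpha_j|<|\zeta-\ol{\alpha_j}|$. So $Q^*(\zeta)\neq0$. By \eqref{Sfactor}, $\Phi_Q$ then has a pole at $\zeta$ whose order exceeds the order of vanishing of $P$ there. This contradicts the hypothesis.

It follows that
\[
h=\frac{q+\Theta_Nq^*}{q-\Theta_Nq^*}=\frac{1+f_N}{1-f_N}=-1+\frac{iqP\Omega}{e^{i\tau z}S}
\]
is analytic in $\mU$. On $\R$ it is purely imaginary, apart from poles at the zeros of $S$. At such a zero $f_N'(x)/i>0$, by the hypothesis, \eqref{Phif} and Lemma \ref{realLemma}. So the pole of $h$ is simple and its residue is a positive multiple of $i$. Therefore $\liminf\re h\ge0$ as we approach any real point from $\mU$.

By \eqref{count}, $h$ is bounded on the upper halves of the $\Gamma_n$, uniformly in $n$. The minimum principle shows that $\re h$ is bounded below in $\mU$, and the Phragm\'en--Lindel\"of theorem applied to $e^{-h}$ then gives $\re h\ge0$. That is, $|\Theta_Nq^*|\le|q|$ in $\mU$. A zero of $q$ in $\mU$ would thus be a zero of $\Theta_Nq^*-q$, and there is none.
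\end{proof}

\section{Majorants with prescribed values \\ Proof of Theorem \ref{mainTheorem}}\label{mainSection}

In view of Proposition \ref{directProp}, our task is to find a quadrature formula that is sharp and to bound its degree. We proceed as follows:
\begin{enumerate}
\item attach to an extremal function a non-negative functional $\mL$ that differs from the integral by finitely many point evaluations;
\item use a null vector of the form $\mL(UV^*)$ to write $\mL$ as a sum of residues, and apply Proposition \ref{converseProp};
\item count the critical points of the extremal function.
\end{enumerate}

\begin{lemma}\label{multiplierLemma}
An extremal function $G$ exists. There are a finite set $X\subset\{x\in I:G(x)=1\}$ and numbers $c_\zeta$, indexed by $Z=X\cup\{\alpha_j,\ol{\alpha_j}:1\le j\le N\}$, with $c_{\ol\zeta}=\ol{c_\zeta}$ and $c_x>0$ for $x\in X$, such that the functional
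\[
\mL(F)=\int_{-\infty}^\infty F(x)\,dx-\sum_{\zeta\in Z}c_\zeta F(\zeta)
\]
satisfies $\mL(G)=0$, and $\mL(F)\ge0$ for every $F\in\mB$ that is non-negative on $\R$.
\end{lemma}

\begin{proof}
For a continuous function $g:I\to\R$ and $\mathbf b\in\C^N$, let $\mu(g,\mathbf b)$ be the infimum of $\int F$ over the non-negative $F\in\mB$ with $F\ge g$ on $I$ and $F(\alpha_j)=b_j$. Such functions exist. Indeed, choose $U\in\bH$ with $U(\alpha_j)=b_j$ and $U(\ol{\alpha_j})=1$, and add to $UU^*$ a large multiple of $PP^*(z^{-1}\sin\epsilon z)^{2N+2}$ with $\epsilon$ small. Thus $\mu$ is a finite sublinear functional, and $M=\mu(1,\bbeta)$. By \eqref{growth}, a minimizing sequence for $M$ has a locally uniformly convergent subsequence. Its limit $G$ is extremal by Fatou's lemma.

By the Hahn--Banach theorem there is a real-linear functional $\ell\le\mu$ with $\ell(1,\bbeta)=M$. If $g\le0$, then $\ell(g,0)\le\mu(g,0)=0$. Therefore
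\[
\ell(g,\mathbf b)=\int_Ig\,d\nu+2\re\sum_jc_{\alpha_j}b_j
\]
for a finite positive measure $\nu$ and some $c_{\alpha_j}\in\C$. For non-negative $F\in\mB$ the inequality $\ell\le\mu$ gives $\ell(F|_I,(F(\alpha_j))_j)\le\int F$. In particular $M=\ell(1,\bbeta)\le\ell(G|_I,\bbeta)\le M$. So $\nu$ is carried by the finite set $\{x\in I:G(x)=1\}$. Take $X$ to be its support and $c_x=\nu(\{x\})$.
\end{proof}

\begin{proposition}\label{sharpProp}
There is a $q\in\mP$ with $\Lambda(q)=M$.
\end{proposition}

\begin{proof}
The Hermitian form $[U,V]=\mL(UV^*)$ on $\bH$ is positive semi-definite. By the Cauchy--Schwarz inequality, $\mN=\{U:[U,U]=0\}$ is a linear space, and $[U,V]=0$ for all $U\in\mN$ and $V\in\bH$. Since $G\ne0$ and $\mL(G)=0$, Lemma \ref{factorLemma} shows that $\mN\neq\{0\}$. Taking $V=K(z,\cdot)$, we find that every $U\in\mN$ satisfies
\begin{equation}\label{nullVector}
U(z)=\sum_{\zeta\in Z}c_\zeta U(\zeta)\,\frac{\sin\tau(z-\zeta)}{\pi(z-\zeta)}.
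\end{equation}
Hence $\mN$ has finite dimension.

The space $\mN$ is closed under $U\mapsto U^*$, so it contains a non-zero real function. If $U\in\mN$ has a non-real zero $\omega$, then multiplying $U$ by $(z-\ol\omega)/(z-\omega)$ does not change $UU^*$. Subtracting $U$ from this product shows that $U/(z-\omega)\in\mN$. We can therefore divide out the non-real zeros of a real element of $\mN$ in conjugate pairs. The successive quotients are linearly independent, so the process stops. We fix a non-zero real $U\in\mN$ with only real zeros.

By \eqref{nullVector},
\[
U=\frac{e^{i\tau z}u^*-e^{-i\tau z}u}{2i},\qquad\text{where }u(z)=\sum_{\zeta\in Z}\frac{c_\zeta U(\zeta)e^{i\tau\zeta}}{\pi(z-\zeta)}.
\]
Let $\tilde Q=u\prod_{\zeta\in Z}(z-\zeta)$. This is a non-zero polynomial, and $\Phi_{\tilde Q}=\pi e^{i\tau z}u^*/U$. Put
\[
\Psi(z)=\Phi_{\tilde Q}(z)-\sum_{\zeta\in Z}\frac{c_\zeta}{z-\zeta}.
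\]
Lemma \ref{residueLemma} gives
\begin{equation}\label{Lresidue}
\mL(F)=\sum_\xi\Res_\xi(F\Psi)\qquad(F\in\mB).
\end{equation}
Moreover,
\[
U(z)\Psi(z)=\sum_{\zeta\in Z}c_\zeta\,\frac{U(\zeta)e^{i\tau(z-\zeta)}-U(z)}{z-\zeta}
\]
is entire. So each pole $\xi$ of $\Psi$ is real, and its order $k$ is at most the multiplicity $m$ of $\xi$ as a zero of $U$.

For $0\le r\le m$, the real function $U_r=U/(z-\xi)^{m-r}$ lies in $\bH$ and vanishes to order exactly $r$ at $\xi$. By \eqref{Lresidue}, $[U_r,U_s]=\Res_\xi(U_rU_s\Psi)$. If $k\ge2$, this gives $[U_{k-1},U_{k-1}]=0$ and $[U_{k-1},U_0]\ne0$, which is impossible. Hence $k=1$, and $[U_0,U_0]\ge0$ shows that the residue is positive.

Thus $\tilde Q$ satisfies the hypotheses of Proposition \ref{converseProp}. Let $q\in\mP$ be the polynomial it provides. A real zero $x$ of the corresponding $S$ is a pole of $\Phi_{\tilde Q}$, so it lies in $X$ or is a pole of $\Psi$. In the first case $G(x)=1=\chi_I(x)$. In the second case $G(x)=0$, by \eqref{Lresidue} and $\mL(G)=0$, and then $\chi_I(x)=0$ too. Proposition \ref{directProp} now gives $\Lambda(q)=\int G=M$.
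\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
We have shown that $M=\max_{q\in\mP}\Lambda(q)$. Let $q$ be any maximizer, let $d=\deg q$, and let $G$ be any extremal function. By Proposition \ref{directProp}, $G=\chi_I$ at the real zeros of $S$. Each such zero outside $\partial I$ is therefore a local minimum of $G$, and it is strict because $G$ is analytic and non-constant.

In particular $G/S^2$ has only finitely many poles. By \eqref{growth} and \eqref{count} it is uniformly bounded on the contours $\Gamma_n$. Hence it is a rational function $r$. Let $k$ be the integer for which $r(z)z^{2N+2d}\sim\mathrm{const}\cdot z^k$ at infinity. Since $G=rS^2$ is integrable, \eqref{Sasymptotic} forces $k\le-2$. From $G'=r'S^2+2rSS'$ and \eqref{Sasymptotic} we obtain
\[
G'(z)=A'z^k\sin(2\tau z+2\theta)\big(1+O(1/n)\big)\qquad(z\in\Gamma_n)
\]
with a constant $A'\neq0$. By the argument principle, $G'$ has $4n+1+k\le4n-1$ zeros inside $\Gamma_n$.

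On the other hand, $S$ has $2n+1+N+d$ zeros inside $\Gamma_n$, of which $2N$ are non-real. So $G$ has at least $2n+1+d-N-n_I$ strict local minima there, and it has a local maximum between any two of them. Thus
\[
2(2n+1+d-N-n_I)-1\le4n-1,
\]
that is, $d\le N+n_I-1$. This proves (i).

The rational function $G/W=rPP^*D$ is $O(|z|^{\deg D-2d-2})$ at infinity. At a real zero of $S$, the function $W$ has a simple zero if the point is in $\partial I$ and a double zero otherwise. It follows that $G/W$ is regular at the real zeros outside $I$, and that $(G-1)/W$ is regular at those in $I$. At $\alpha_j$ and $\ol{\alpha_j}$ the function $W$ has simple zeros, and $G$ takes the values $\beta_j$ and $\ol{\beta_j}$. So $R$ is the sum of the principal parts of $G/W$, and (ii) follows.

In the cases listed in (iii) we have $\deg D\le2$. Then $p\neq0$ requires $\deg D=2$ and $d=0$. But if $q$ is constant and $S(a)=S(b)=0$, then $\Theta_N(a)=q/\ol q=\Theta_N(b)$ by \eqref{Sfactor}. This proves (iii).
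\end{proof}

\section{Vanishing with small bandwidth \\ Proof of Theorem \ref{smallTheorem}}\label{smallSection}

If $G$ is admissible with $\bbeta=0$, then Lemma \ref{factorLemma} applied to $G/(PP^*)$ gives
\begin{equation}\label{PV}
G=(PV)(PV)^*,\qquad V\text{ entire},\quad PV\in\bH.
\end{equation}
After rescaling, the weight $|P|^2$ is close to a power. So let $\mathscr V$ be the space of entire functions $v$ of exponential type at most $1$ with $\|v\|^2=\int u^{2N}|v(u)|^2du<\infty$. It is one of the homogeneous de Branges spaces used in \cite{HV}. The constant in the next lemma is known from that theory, but we include a direct proof. Put $C_N=\pi(2N-1)!!\,(2N+1)!!$.

\begin{lemma}\label{powerLemma}
For $v\in\mathscr V$ and $-1\le u\le1$ we have $|v(u)|^2\le(C_N^{-1}+O_N(u^2))\|v\|^2$. There is an even $v_0\in\mathscr V$ with $v_0(0)=1$ and $\|v_0\|^2=C_N$.
\end{lemma}

\begin{proof}
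The elements of $\mathscr V$ are given by $u^Nv(u)=\int_{-1}^1g(s)e^{ius}ds$, where $g\in L^2[-1,1]$ is orthogonal to the polynomials of degree less than $N$. Here $\|v\|^2=2\pi\|g\|_2^2$. If $p_N$ is the monic Legendre polynomial, then
\[
v(0)=\frac{i^N}{N!}\int_{-1}^1g\,p_N\,ds,\qquad\|p_N\|_2^2=\frac{2}{2N+1}\left(\frac{N!}{(2N-1)!!}\right)^2.
\]
Hence $|v(0)|^2\le\|v\|^2/C_N$. Equality holds when $g$ is a multiple of $p_N$, and then $v$ is even.

The same representation and the maximum principle give $|v|\ll_N\|v\|$ on the disc $|u|\le2$. So the even and odd parts of $v$ satisfy
\[
|v_e(u)|\le(C_N^{-1/2}+O(u^2))\|v_e\|,\qquad|v_o(u)|\ll|u|\,\|v_o\|.
\]
Since $\|v_e\|^2+\|v_o\|^2=\|v\|^2$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallTheorem} (asymptotic formula)]
Translate so that $\sum_j\re\alpha_j=0$. Then for real $u$,
\[
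\prod_j|u-\tau\alpha_j|^2=u^{2N}+O\big(\tau^2(1+u^2)^{N-1}\big).
\]
Lemma \ref{powerLemma} gives $\int(1+u^2)^{N-1}|v|^2du\ll\|v\|^2$. Writing $V(x)=v(\tau x)$, we obtain
\[
\int_{-\infty}^\infty|P(x)V(x)|^2dx=\tau^{-2N-1}\|v\|^2\big(1+O(\tau^2)\big),
\]
uniformly for $v\in\mathscr V$.

Let $m=\min_I|P|^2$. If \eqref{PV} is admissible, then $|v(\tau x)|^2\ge1/m$ at a point $x\in I$ where the minimum is attained. Lemma \ref{powerLemma} gives $\|v\|^2\ge C_Nm^{-1}(1-O(\tau^2))$. Conversely, $v_0(\tau x)=1+O(\tau^2)$ on $I$, so a multiple $v=m^{-1/2}(1+O(\tau^2))v_0$ yields an admissible function. Hence $M=C_Nm^{-1}\tau^{-2N-1}(1+O(\tau^2))$. Subtracting $L$ only affects the error term, and \eqref{smallAsymptotic} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallTheorem} (exact formula)]
The space $\{U\in\bH:U(\alpha)=0\}$ has reproducing kernel
\[
K_\alpha(\omega,z)=K(\omega,z)-K(\omega,\alpha)K(\alpha,z)/K(\alpha,\alpha).
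\]
By \eqref{PV}, every admissible $G$ satisfies $1\le G(x_0)\le K_\alpha(x_0,x_0)\int G$. (This is the bound for the Kronecker delta function, the case attributed to Vaaler in \cite{Kelly}.) Equality holds for $G_0=U_0U_0^*$, where $U_0=K_\alpha(x_0,\cdot)/K_\alpha(x_0,x_0)$. So \eqref{smallExact} will follow once we show that $G_0\ge1$ on $I$.

Translate so that $\re\alpha=0$. Put $u=\tau x$, $u_0=\tau x_0$, $r=\tau\im\alpha$ and $s(z)=z^{-1}\sin z$. Then
\[
\delta^{-1}K_\alpha(x_0,x)=s(u-u_0)-\frac{s(ir-u_0)\,s(u+ir)}{s(2ir)}.
\]
The right side is holomorphic in $(u_0,u,r)$ near the origin of $\C^3$. It vanishes when $u=ir$ and when $u_0=-ir$, and its quadratic part is $\frac13(u-ir)(u_0+ir)$. So it equals $(u-ir)(u_0+ir)k(u_0,u,r)$, where $k$ is holomorphic and $k(0,0,0)=\frac13$.

For real arguments, $|k|$ is unchanged by $(u_0,u)\mapsto(-u_0,-u)$. Hence $\partial_u\log|k|^2=O(|u_0|+|u|)$ near the origin, with an absolute constant. For $x\in I$ we have $|u_0|\le|u|$ and $u^2+r^2\le\pi^2c^2$. Therefore
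\[
\frac{d}{du}\log G_0=\frac{2u}{u^2+r^2}+O(|u|)
\]
has the sign of $u$ if $c$ is small enough. So $G_0$ increases strictly as $x$ moves away from $x_0$ within $I$, and $G_0\ge G_0(x_0)=1$ there.
\end{proof}

\section{Vanishing with large bandwidth \\ Proof of Theorem \ref{largeTheorem}}\label{largeSection}

We will write $WR-\chi_I$ as a contour integral. Near each endpoint this integral is close to the one that gives Beurling's function, and that determines its sign. In this section $\delta$ is large, $\frac12\le t\le2$, implied constants depend only on $\balpha$ and $I$, and $\varepsilon=e^{-c\delta}$ for a small constant $c=c(\balpha,I)>0$.

\subsection*{The nodes near the endpoints}
If $\sigma_a\ne\sigma_b$, the zero of $q_t$ satisfies $(z-a)/(z-b)=t\sigma_a/\sigma_b\in\mU$. So it lies in the lower half-plane, and $q_t\in\mP$. If $\sigma_a=\sigma_b$, then $q_t$ is $\sigma_a$ times a real polynomial with no zeros at distance less than $L$ from $I$, and $q_t$ has the same $\Phi_Q$ as the constant $\sigma_a\in\mP$. In both cases $\Phi_Q$ gives a formula \eqref{quadrature} whose nodes are zeros of $S$. Also $S(a)=S(b)=0$ by \eqref{Sfactor}. Thus $D=(z-a)(z-b)$, and $W$ is bounded on $\R$, non-positive on $I$, and non-negative off $I$.

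Induction in \eqref{schur} shows that $\Theta_j(\alpha_k)\ll\varepsilon$ for $k>j$, so all $\gamma_j\ll\varepsilon$. Hence $Q=Pq_t+O(\varepsilon)$ coefficientwise, and $\Theta_N=e^{2i\tau x}P^*/P+O(\varepsilon)$ on $\R$. Since $\arg P$ increases by $\sum\vartheta_j$ along $I$,
\begin{equation}\label{defs}
s:=\im(\sigma_a/\sigma_b)=\big|\sin\big(\tau L-{\textstyle\sum_j}\vartheta_j\big)\big|+O(\varepsilon).
\end{equation}

We have $|q_t(a)|=tL$ and $|q_t(b)|=L$, so $|Q|\asymp|Q^*|\asymp1$ on discs of fixed radius about $a$ and $b$. Near $a$ we may therefore write $f_0=e^{2i\tau z}Q^*/Q=e^{2\pi i\psi}$, and then
\begin{equation}\label{psi}
\psi(z)=\lambda_a(z-a)+O(|z-a|^2),\qquad S^2=QQ^*\sin^2\pi\psi,
\end{equation}
where $\lambda_a=\delta-\pi^{-1}\im(Q'/Q)(a)$. The same holds at $b$. Explicitly,
\begin{equation}\label{lambda}
\begin{split}
\lambda_a&=\delta-\frac1\pi\sum_j\frac{\im\alpha_j}{|\alpha_j-a|^2}+\frac{s}{\pi tL}+O(\varepsilon),\\
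\lambda_b&=\delta-\frac1\pi\sum_j\frac{\im\alpha_j}{|\alpha_j-b|^2}+\frac{ts}{\pi L}+O(\varepsilon).
\end{split}
\end{equation}

Fix a small $h>0$, independent of $\delta$ and $t$. For $c_a,c_b\in[\frac14,\frac34]$, let $\Gamma$ be the positively oriented rectangle with sides on the lines
\[
y=\pm h,\qquad x=a-c_a/\lambda_a,\qquad x=b+c_b/\lambda_b.
\]
By \eqref{psi}, the zeros of $S$ on or inside $\Gamma$ are exactly those in $I$. Since $q_t$ has degree at most one and no zero in $\mU$, on the top side we have $|q_t(z)/q_t(b)|\ge h/(h+|z-b|)\gg1$. Therefore $|S|\gg e^{\tau h}$ on the top side and, by symmetry, on the bottom side.

\begin{lemma}\label{contourLemma}
On the horizontal sides of $\Gamma$ we have $1/W\ll\varepsilon$. On the left and right sides, respectively,
\begin{align*}
\frac1{W(a+\zeta/\lambda_a)}&=-\frac{\zeta}{t^2L\delta\sin^2\pi\zeta}\left(1+O\Big(\frac{1+|\zeta|}\delta\Big)\right),\\
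\frac1{W(b-\zeta/\lambda_b)}&=-\frac{\zeta}{L\delta\sin^2\pi\zeta}\left(1+O\Big(\frac{1+|\zeta|}\delta\Big)\right).
\end{align*}
These two formulas also hold for $-\frac12\le\zeta<0$. In particular $\oint_\Gamma|dz/W|\ll\delta^{-2}$.
\end{lemma}

\begin{proof}
The first claim follows from $|S|\gg e^{\tau h}$. Let $z=a+\zeta/\lambda_a$. On the left side $\cot\pi\zeta$ is bounded, so for small $h$ \eqref{psi} gives $\sin^{-2}\pi\psi(z)=(1+O(|z-a|^2))\sin^{-2}\pi\zeta$. For $-\frac12\le\zeta<0$ we have $\psi=\zeta(1+O(\delta^{-2}))$, so the same holds with relative error $O(\delta^{-2})$. In both cases
\[
\frac{PP^*D}{QQ^*}=-\frac{\zeta}{\lambda_at^2L}\big(1+O(|z-a|+\varepsilon)\big).
\]
Multiplying these estimates and using $\lambda_a=\delta+O(1)$ gives the first formula. The second is proved in the same way.
\end{proof}

\subsection*{The model integral}
For real $\xi$ put $c(\xi)=\frac34$ if $\xi\ge-\frac12$, and $c(\xi)=\frac14$ otherwise. Define
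\[
B(\xi)=\frac1{2\pi i}\int_{\re\zeta=-c(\xi)}\frac{\zeta\,d\zeta}{(\xi-\zeta)\sin^2\pi\zeta},
\]
with the line oriented upwards. On this line $|\xi-\zeta|\gg1+|\xi|$. The next lemma is a form of the inequalities behind Beurling's majorant; compare \cite{V}.

\begin{lemma}\label{beurlingLemma}
The function $B$ has the following properties:
\begin{enumerate}[(i)]
\item $\pi^2B(\xi)\le-1/(2\xi+1)$ for $\xi\ge0$, and $\pi^2B(\xi)\ge-1/(2\xi)$ for $\xi>0$;
\item $\pi^2B(\xi)\ge1/(2|\xi|)$ for $\xi<-\frac12$;
\item $1-\xi^{-1}B(\xi)\sin^2\pi\xi\ge2/\pi^2$ for $-\frac12\le\xi<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a line $\re\zeta\in\frac12+\Z$ we have $\sin^2\pi\zeta=\cosh^2(\pi\im\zeta)$. Hence
\begin{equation}\label{basicIntegrals}
\frac1{2\pi i}\int\frac{d\zeta}{\sin^2\pi\zeta}=\frac1{\pi^2}\ \text{ on each such line},\qquad
\frac1{2\pi i}\int_{\re\zeta=-1/2}\frac{\zeta\,d\zeta}{\sin^2\pi\zeta}=-\frac1{2\pi^2}.
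\end{equation}
Move the line defining $B$ away from $\xi$ to infinity, where $\zeta/(\xi-\zeta)\to-1$. Collecting residues gives
\[
\pi^2B(\xi)=
\begin{cases}
\xi\sum_{n\ge1}(\xi+n)^{-2}-1&\text{if }\xi\ge-\frac12,\\[2pt]
|\xi|\sum_{n\ge0}(|\xi|+n)^{-2}-1&\text{if }\xi<-\frac12.
\end{cases}
\]
By convexity, the trapezoidal and midpoint rules give, for $u>0$,
\[
\sum_{n\ge0}\frac1{(u+n)^2}\ge\frac1u+\frac1{2u^2},\qquad\sum_{n\ge1}\frac1{(u+n)^2}\le\frac1{u+1/2}.
\]
These prove (i) and (ii). For (iii), put $u=-\xi$ and use $\sum_{n\in\Z}(u+n)^{-2}=\pi^2/\sin^2\pi u$. The expression in (iii) equals
\[
\frac{\sin^2\pi u}{\pi^2}\Big(\sum_{n\ge0}\frac1{(u+n)^2}-\frac1u\Big)\ge\frac{\sin^2\pi u}{2\pi^2u^2}\ge\frac2{\pi^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeTheorem} (the extremal function)]
By Lemma \ref{contourLemma} and \eqref{basicIntegrals},
\begin{equation}\label{moments}
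\frac1{2\pi i}\oint_\Gamma\frac{dz}{W}=\frac{1-t^{-2}}{2\pi^2L\delta^2}+O(\delta^{-3}),\qquad
\frac1{2\pi i}\oint_\Gamma\frac{z\,dz}{W}=\frac{b-at^{-2}}{2\pi^2L\delta^2}+O(\delta^{-3}).
\end{equation}
The first integral is the sum of the residues of $R$. It is real and continuous in $t$, so it vanishes for some $t=1+O(\delta^{-1})$. Fix such a $t$, and let $G=WR$. Then $R(z)=O_\delta(|z|^{-2})$ at infinity, so $G$ is a real function in $\mB$. It vanishes at the $\alpha_j$, and it equals $\chi_I$ at the real zeros of $S$. By Proposition \ref{directProp}, $G$ is extremal provided that $G\ge\chi_I$.

Let $x\in\R$, and put $\xi=\lambda_a(x-a)$ and $\eta=\lambda_b(b-x)$. Take $c_a=c(\xi)$ and $c_b=c(\eta)$. The residue theorem gives
\begin{equation}\label{GJ}
G(x)=\iota+W(x)J(x),\qquad J(x)=\frac1{2\pi i}\oint_\Gamma\frac{dz}{W(z)(x-z)},
\end{equation}
where $\iota=1$ if $x$ is inside $\Gamma$, that is, if $\min(\xi,\eta)\ge-\frac12$, and $\iota=0$ otherwise. On the left side of $\Gamma$ we have $x-z=(\xi-\zeta)/\lambda_a$, and on the right side $x-z=(\zeta-\eta)/\lambda_b$. Since $t=1+O(\delta^{-1})$, Lemma \ref{contourLemma} yields
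\begin{equation}\label{Jasymptotic}
L\delta\,J(x)=B(\xi)+B(\eta)+O\left(\frac1{\delta(1+|\xi|)}+\frac1{\delta(1+|\eta|)}\right),
\end{equation}
uniformly in $x$. There are four ranges to consider.

\emph{Points of $I$.} Here $\xi,\eta\ge0$, so $J(x)<0$ by \eqref{Jasymptotic} and Lemma \ref{beurlingLemma}(i). As $W(x)\le0$, we get $G(x)\ge1$.

\emph{Large $|x|$.} Insert $(x-z)^{-1}=x^{-1}+zx^{-2}+O(|x|^{-3})$ into \eqref{GJ}. The first term contributes nothing, by the choice of $t$. Then \eqref{moments} and Lemma \ref{contourLemma} give
\[
J(x)=\frac{1+O(\delta^{-1}+|x|^{-1})}{2\pi^2\delta^2x^2}.
\]
So there is an $X_0$, independent of $\delta$, such that $G(x)=W(x)J(x)\ge0$ for $|x|\ge X_0$.

\emph{Points with $|x|\le X_0$ and $\min(\xi,\eta)<-\frac12$.} Suppose $\xi<-\frac12$; the other case is symmetric. The ratio $|\xi|/\eta=\lambda_a(a-x)/(\lambda_b(b-x))$ is at most a constant less than $1$. By Lemma \ref{beurlingLemma}(i) and (ii),
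\[
B(\xi)+B(\eta)\ge\frac1{2\pi^2}\Big(\frac1{|\xi|}-\frac1\eta\Big)\gg\frac1{|\xi|}.
\]
This dominates the error in \eqref{Jasymptotic}. So $J(x)>0$ and $G(x)=W(x)J(x)\ge0$.

\emph{Points with $-\frac12\le\min(\xi,\eta)<0$.} Suppose $-\frac12\le\xi<0$; again the other case is symmetric. Then $\eta\gg\delta$, so $L\delta J(x)=B(\xi)+O(\delta^{-1})$. Lemmas \ref{contourLemma} and \ref{beurlingLemma}(iii) give
\[
G(x)=1-\xi^{-1}B(\xi)\sin^2\pi\xi+O(\delta^{-1})>0.
\]

Hence $G\ge\chi_I$ on $\R$, and $G$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeTheorem} (asymptotic formula)]
Take $c_a=c_b=\frac12$. By \eqref{quadrature} and \eqref{Phif},
\[
M=\sum_{x\in I,\ S(x)=0}w(x)=\frac1{2\pi i}\oint_\Gamma\Phi_Q\,dz=\oint_\Gamma\frac{dz}{1-1/f_0}.
\]
By \eqref{defPhi}, the last integrand is $O(\varepsilon)$ on the top side and $1+O(\varepsilon)$ on the bottom side. On the left side, \eqref{psi} gives $1/f_0=-e^{2\pi\lambda_ay}(1+O(|z-a|^2))$. So the integrand there is
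\[
\frac1{1+e^{2\pi\lambda_ay}}+O\big((\delta^{-2}+y^2)e^{-2\pi\lambda_a|y|}\big).
\]
The main term has integral exactly $h$ over $[-h,h]$. Thus the left side contributes $-ih+O(\delta^{-3})$. In the same way the right side contributes $ih+O(\delta^{-3})$. Therefore
\[
\rho=M-L=\frac1{2\lambda_a}+\frac1{2\lambda_b}+O(\delta^{-3})=\frac1\delta-\frac{\lambda_a+\lambda_b-2\delta}{2\delta^2}+O(\delta^{-3}).
\]
Substituting \eqref{lambda}, \eqref{defs} and $t=1+O(\delta^{-1})$ completes the proof.
\end{proof}

\section{Remarks}\label{remarksSection}

\subsection*{One point and no interval}
Let $N=1$, $I=\emptyset$ and $y=\im\alpha$. Then $\gamma=\gamma_1=e^{2i\tau\alpha}$, and the maximum in Theorem \ref{mainTheorem} runs over constants $q$. We find that
\[
Q^*(\alpha)=2iy\ol q,\qquad2ie^{i\tau\alpha}S'(\alpha)=-4\tau y\gamma\ol q-(1-|\gamma|^2)q.
\]
Write $K=K(\alpha,\alpha)=(1-|\gamma|^2)/(4\pi y|\gamma|)$. Then $w(\alpha)=(\delta+\omega K)^{-1}$, where $\omega=|\gamma|q/(\gamma\ol q)$ runs over the unit circle. So $w(\alpha)$ runs over the circle with center $-\delta/(K^2-\delta^2)$ and radius $K/(K^2-\delta^2)$. The maximum of $2\re(\beta w(\alpha))$ on this circle is Kelly's value \eqref{kellyKappa}.

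\subsection*{The two ranges of $\delta$}
Let $N=1$ and $a<\re\alpha<b$. For small $\delta$, formula \eqref{smallExact} reads
\[
\rho(\alpha,I,\delta)=\frac{\pi y}{\pi\delta y-\tanh\pi\delta y}-L.
\]
The first term is the quantity that Littmann and Spanier \cite{LS} found for the gap between their majorant and minorant of a half-line. The extremal function $G_0$ of Section \ref{smallSection} is strictly larger than $1$ at $a$ and $b$, so neither endpoint is a node of a sharp quadrature formula. For large $\delta$ both endpoints are nodes, by Theorem \ref{largeTheorem}. Thus the rule of \cite{Lit,CCLM}, which always places nodes at both endpoints, cannot solve the problem with vanishing for every $\delta$. The maximization over $q$ in Theorem \ref{mainTheorem} takes the place of that rule.

\end{document}
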